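\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\def\G{\Gamma}
\def\La{\Lambda}
\def\e{\varepsilon}

\title{Leighton's Theorem for quasitrees: a short proof and a small counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bridson and Shepherd showed that Leighton's Theorem, in its symmetry-restricted form, holds for regular coverings by quasitrees and fails for non-regular ones. We give short proofs of both results. For the first, a count of cosets makes a free subgroup of one lattice act on a finite set, and this action yields the conjugator. We need neither an action of the full automorphism group on a tree nor any earlier form of Leighton's Theorem. For the second, the line graph of the $(3,5)$-biregular tree is a counterexample for reasons of parity.
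\end{abstract}

\section{Introduction}

Two finite graphs with the same universal cover are always covered by a single finite graph. This is Leighton's Theorem \cite{leighton}. In the language of Bass and Kulkarni \cite{BK}, it says that the uniform lattices in the automorphism group of a tree are all commensurable up to conjugacy. Questions about rigidity call for versions in which the tree carries extra structure that the conjugator must respect, and such versions were obtained by Neumann \cite{neumann}, by Woodhouse \cite{woodhouse}, and by Shepherd and Gardam--Woodhouse \cite{shepherd}. Bridson and Shepherd \cite{BS} then determined what happens when the tree is replaced by a \emph{quasitree}, that is, a graph quasi-isometric to a tree. The aim of this article is to give simpler proofs of their results about quasitrees.

All of our graphs are connected and locally finite; loops and multiple edges are allowed. A subgroup $\G<\Aut(X)$ is a \emph{uniform lattice} if its action on the graph $X$ is proper and cocompact. We put $\G^g=g^{-1}\G g$. Given $H<\Aut(X)$, we write $\mathscr{S}_R(H,X)$ for the group of automorphisms that agree, on the $R$-ball about each vertex, with some element of $H$. The main theorem is the following.

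\begin{thm}[{\cite[Theorem 1.2]{BS}}]\label{t:main}
Suppose that $X$ is a quasitree and that a subgroup $H<\Aut(X)$ contains two uniform lattices $\G_1$ and $\G_2$. Given $R\in\mathbb{N}$, one can find $g\in\mathscr{S}_R(H,X)$ for which $\G_1^g\cap\G_2$ has finite index in both $\G_1^g$ and $\G_2$.
\end{thm}

The proof in \cite{BS} has two substantial ingredients. The first is an action of the whole group $\Aut(X)$ on a tree. This is obtained by cubulating a wall space and applying panel collapse \cite{panel}, or alternatively from the work of Mosher, Sageev and Whyte \cite{MSW}. The second is Theorem \ref{t:main} for trees, which is proved in \cite{shepherd} by means of groupoids and graphs of objects, and in the appendix to that paper by means of Haar measure. Our proof uses neither ingredient. Its only external input is a classical fact about discrete groups, on which \cite{BS} also relies:
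\begin{equation}\label{vfree}
\text{a group that acts properly and cocompactly on a quasitree is virtually free.}
\end{equation}
(Such a group is finitely generated and quasi-isometric to a tree; see \cite[7.19]{GH} or \cite[Theorem 4.7]{antolin}.)

The idea is to assemble $g$ from restrictions of elements of $H$, following the Cayley tree of a free subgroup of $\G_1$. It does not matter that $H$ fails to act on this tree. Since the tree has one orbit of vertices, the pieces to be matched across an edge come from the same finite set on both sides. As a result one copy of each piece suffices, and there are no multiplicities to solve for.

The closest antecedent of this argument is Bowen's theorem that a finitely generated free subgroup of a locally compact metrizable group can be perturbed so as to lie virtually in a given uniform lattice \cite{bowen}. Our Lemma \ref{l:glue} adapts his construction of periodic points from permutations of a finite set \cite[\S\S2--3]{bowen}. Bowen obtains the permutations from Haar measure and a linear system. We obtain them from Lemma \ref{l:count}, an orbit--stabiliser count of the kind used in \cite{shepherd}. Both lemmas are proved in full below.

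Theorem \ref{t:main} implies that if a quasitree $X$ covers two finite graphs regularly, then $X$ covers a common finite cover of the two. Bridson and Shepherd showed that it is not enough for one of the coverings to be regular \cite[Theorem 1.3]{BS}. Their example is verified by a case analysis of partial coverings. We give a smaller one that needs no such analysis.

\begin{thm}\label{t:example}
Let $X$ be the line graph of the $(3,5)$-biregular tree. This quasitree covers a graph $X_1$ with $2$ vertices and regularly covers a graph $X_2$ with $15$ vertices, but no finite graph covered by $X$ covers both $X_1$ and $X_2$.
\end{thm}

Our two lemmas also give a brief proof of their criterion for regularity. Here $\mathscr{C}(X,Y)$ is the space of coverings $X\to Y$, with the topology of pointwise convergence, and $\Aut(X)$ acts on it by precomposition.

\begin{thm}[{\cite[Theorem 1.4]{BS}}]\label{t:measure}
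Suppose that a quasitree $X$ covers a finite graph $Y$ and that there is a uniform lattice in $\Aut(X)$. Then $\mathscr{C}(X,Y)$ carries an $\Aut(X)$-invariant probability measure if and only if $X$ regularly covers some finite cover of $Y$.
\end{thm}

Section \ref{s:positive} contains the whole proof of Theorem \ref{t:main}. Section \ref{s:example}, which can be read independently, proves Theorem \ref{t:example}, and Section \ref{s:measures} proves Theorem \ref{t:measure}.

\section{Leighton's Theorem for regular coverings by quasitrees}\label{s:positive}

We identify a graph with the set of its vertices and oriented edges, so balls are finite sets. When a group $\La$ acts on the target of a map $f$, we write $[f]=\{\lambda f\mid\lambda\in\La\}$.

\subsection{Counting and gluing}

Let $\La<H<\Aut(X)$, where $\La$ acts freely and cocompactly on the graph $X$. For a non-empty finite set $A\subset X$, define
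$$P(A):=\{\,[h|_A]\mid h\in H\,\}.$$
This set is finite, because every class has a representative whose image lies in one fixed ball.

\begin{lemma}\label{l:count}
If $A\subset B$ are non-empty and finite, then all fibres of the restriction map $P(B)\to P(A)$ have the same size.
\end{lemma}

\begin{proof}
Since $\La$ acts freely, each class in the fibre over $[h|_A]$ has exactly one representative that agrees with $h$ on $A$. These representatives are the maps $hk|_B$, where $k\in H$ fixes $A$ pointwise. The number of such maps does not depend on $h$.
\end{proof}

Next, let $F$ be a free group with finite basis $S$ that acts freely and cocompactly on $X$. Choose a set $D\subset X$ of orbit representatives and an integer $n\geq1$. Writing $|\gamma|$ for word length, put
\begin{equation}\label{defB}
B:=\{\gamma d\mid d\in D,\ |\gamma|\leq n\},\qquad A_s:=B\cap sB\quad(s\in S).
\end{equation}
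These sets are finite, and $A_s$ is non-empty because it contains $sD$. Given $R$, we can take $n$ so large that $B$ contains the $R$-ball about each vertex of $D$. Every $R$-ball in $X$ then lies in a translate $\gamma B$.

\begin{lemma}\label{l:glue}
Let a group $\La$ act freely on a set $Z$, and let $(f_v:B\to Z)_{v\in\Omega}$ be a non-empty finite family of maps. Suppose that for each $s\in S$ there is a permutation $v\mapsto vs$ of $\Omega$ such that
\begin{equation}\label{match}
[f_v|_{A_s}]=[f_{vs}\,s^{-1}|_{A_s}]\quad\text{for all }v\in\Omega.
\end{equation}
Then there are a map $g:X\to Z$ and a subgroup $F_0<F$ of index at most $|\Omega|$ such that:
\begin{enumerate}
\item[(1)] for each $\gamma\in F$, the map $g$ agrees on $\gamma B$ with $\lambda f_v\gamma^{-1}$ for some $\lambda\in\La$ and $v\in\Omega$;
\item[(2)] $g\delta\in\La g$ for all $\delta\in F_0$.
\end{enumerate}
\end{lemma}

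\begin{proof}
As $F$ is free, the permutations define a right action of $F$ on $\Omega$. Fix $o\in\Omega$ and let $F_0$ be its stabiliser. We claim that the maps $g:X\to Z$ satisfying
\begin{equation}\label{good}
[g\gamma|_B]=[f_{o\gamma}]\quad\text{for all }\gamma\in F
\end{equation}
form exactly one $\La$-orbit. This proves the lemma. Indeed, (\ref{good}) implies (1); and if $g$ satisfies (\ref{good}) then so does $g\delta$ for every $\delta\in F_0$, which gives (2).

To specify such a $g$ is to choose maps $g_\gamma:\gamma B\to Z$, with $g_\gamma\in[f_{o\gamma}\gamma^{-1}]$, that agree on overlaps. Consider adjacent vertices $\gamma,\gamma s$ of the Cayley tree of $F$. By (\ref{match}) with $v=o\gamma$, any candidates for $g_\gamma$ and $g_{\gamma s}$ differ on $\gamma B\cap\gamma sB=\gamma A_s$ by an element of $\La$. This element is unique, since $\La$ acts freely and $A_s\neq\emptyset$. So each choice of one of the two maps is compatible with exactly one choice of the other. Working outwards through the tree, we see that each $g_1\in[f_o]$ extends to a unique family $(g_\gamma)$ in which adjacent maps are compatible. These families form one $\La$-orbit.

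Agreement on the remaining overlaps is automatic. A point $x=\beta d$, with $\beta\in F$ and $d\in D$, lies in $\gamma B$ precisely when $|\gamma^{-1}\beta|\leq n$. These $\gamma$ form a ball in the Cayley tree. A ball is connected, so $g_\gamma(x)$ is the same for all of them.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We may assume that $R\geq1$. By (\ref{vfree}) there are free subgroups $F<\G_1$ and $\La<\G_2$ of finite index. They are torsion-free and act properly, so they act freely on $X$. Choose $B$ as in (\ref{defB}) so that every $R$-ball lies in an $F$-translate of $B$. Let $\Omega=P(B)$, and pick a representative $f_v:B\to X$ of each class $v\in\Omega$.

For $s\in S$, consider the two maps $\Omega\to P(A_s)$ given by
$$v\mapsto[f_v|_{A_s}]\qquad\text{and}\qquad v\mapsto[f_v\,s^{-1}|_{A_s}].$$
The first is restriction to $A_s$. The second is restriction to $s^{-1}A_s\subset B$ followed by precomposition with $s^{-1}$, which is a bijection $P(s^{-1}A_s)\to P(A_s)$ because $s\in H$. By Lemma \ref{l:count}, every fibre of either map has size $|\Omega|/|P(A_s)|$. Matching each fibre of the first map with the corresponding fibre of the second, we get a permutation of $\Omega$ that satisfies (\ref{match}). Let $g:X\to X$ and $F_0$ be given by Lemma \ref{l:glue}.

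By (1), $g$ agrees on each $R$-ball with an element of $H$. In particular it is a covering map. Fix a vertex $x$. By path lifting, $g$ maps the vertices within distance $r$ of $x$ onto the vertices within distance $r$ of $g(x)$. These two finite sets have the same size, because $g(x)\in Hx$. As $r$ is arbitrary, $g$ is injective on vertices. Thus $g$ is an automorphism, and $g\in\mathscr{S}_R(H,X)$.

By (2), the group $gF_0g^{-1}$ lies in $g\G_1g^{-1}\cap\G_2$. It acts cocompactly, so it has finite index in both $g\G_1g^{-1}$ and $\G_2$. Therefore $g^{-1}\in\mathscr{S}_R(H,X)$ is the required conjugator. \qed

\begin{remark}
The proof gives two further pieces of information. First, if $\G_1$ and $\G_2$ are free, then $X/\G_1$ and $X/\G_2$ have a common cover whose degree over $X/\G_1$ is at most $|P(B)|$. Secondly, $B$ can be made to contain any finite set, and the gluing can start from $g_1=h|_B$ for any $h\in H$. Taking $\G_1=\G_2$ and $H=\Aut(X)$, we deduce that the commensurator of a uniform lattice is dense in $\Aut(X)$. For trees this is a theorem of Liu \cite{liu}.
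\end{remark}

\section{Leighton's Theorem fails for the line graph of a biregular tree}\label{s:example}

In this section we prove Theorem \ref{t:example}. We keep the general plan of \cite{BS}: the quasitree is a tree-like union of finite blocks, a covering is built block by block, and the blocks survive in any intermediate cover. The obstruction is different, and comes from the standard description of the $(-2)$-eigenvectors of a line graph (see \cite{GR}).

\subsection{The three graphs}

Let $T$ be the universal cover of the complete bipartite graph $K_{3,5}$, and let $X$ be its line graph. The vertices of $X$ are the edges of $T$, two being adjacent when they share an endpoint, so $X$ is quasi-isometric to $T$. The edges at a vertex of $T$ span a copy of $K_3$ or $K_5$ in $X$, which we call a \emph{block}. Each vertex of $X$ lies in one block of each size, and each edge lies in one block.

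Let $X_2$ be the line graph of $K_{3,5}$. Its vertex set is $\{1,2,3\}\times\{1,\dots,5\}$, and two vertices are adjacent when they agree in exactly one coordinate. The regular covering $T\to K_{3,5}$ induces a regular covering $X\to X_2$.

Let $X_1$ be the graph with two vertices $+$ and $-$, one loop at each vertex, and four edges joining $+$ to $-$, which we colour $1,2,3,4$.

\subsection{Constructing the covering $X\to X_1$}

Working outwards through $T$, give each vertex of $X$ a sign so that every block contains exactly two positive vertices. This is possible because each new block meets the earlier ones in a single vertex. Call an edge \emph{mixed} if its ends have opposite signs. A positive vertex meets $1+3$ mixed edges in its two blocks, and a negative vertex meets $2+2$. So every vertex meets four mixed edges and two unmixed edges.

The mixed edges in a block form a copy of $K_{2,1}$ or $K_{2,3}$, so they can be coloured from $\{1,2,3,4\}$ with distinct colours at each vertex. Working outwards again, permute the colours in each new block so that all four colours appear at the vertex it shares with the earlier blocks. The unmixed edges form a $2$-regular subgraph; orient each of its components coherently.

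Now send each vertex to its sign, each mixed edge to the edge of the same colour, and each unmixed edge once around the appropriate loop in the positive direction. This map is bijective on the oriented edges leaving each vertex, so it is a covering $X\to X_1$.

\subsection{End of the proof of Theorem \ref{t:example}}

Suppose that $X$ covers a finite graph $\hat{X}$ that covers both $X_1$ and $X_2$. Since $X_2$ is simplicial, so is $\hat{X}$. By the \emph{link} of a vertex we mean the subgraph spanned by its neighbours. A covering of simplicial graphs induces maps of links that are bijective on vertices, and hence injective on edges. Every link in $X$ and in $X_2$ is a copy of $K_2\sqcup K_4$, so the coverings $X\to\hat{X}\to X_2$ force the same to hold in $\hat{X}$. It follows that each vertex of $\hat{X}$ lies in exactly two maximal cliques, of sizes $3$ and $5$, and that each edge lies in exactly one.

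The covering $\hat{X}\to X_1$ gives each vertex $x$ a sign $\e(x)=\pm1$. Two neighbours of $x$ have the same sign as $x$ and four have the opposite sign, so $\sum_{y\sim x}\e(y)=-2\e(x)$. Summing over the maximal cliques $K$ of $\hat{X}$, we get
$$\sum_K\Big(\sum_{x\in K}\e(x)\Big)^2=\sum_x\e(x)\Big(2\e(x)+\sum_{y\sim x}\e(y)\Big)=0.$$
But each $K$ has an odd number of vertices, so every term on the left is positive. This contradiction completes the proof. \qed

\section{Invariant measures on the space of covers}\label{s:measures}

We finish by deducing Theorem \ref{t:measure} from the lemmas of Section \ref{s:positive}. An arbitrary measure need not be uniform, so here multiplicities are needed. We extract them from the measure as in \cite{bowen} and \cite{BS}.

\begin{proof}[Proof of Theorem \ref{t:measure}]
Let $\mu$ be an invariant probability measure on $\mathscr{C}(X,Y)$. By (\ref{vfree}), there is a uniform lattice $F<\Aut(X)$ that is a free group. Choose $B$ as in (\ref{defB}) so that every $1$-ball lies in a translate of $B$. For each of the finitely many maps $f:B\to Y$, put $w(f)=\mu\{\theta\mid\theta|_B=f\}$. For every $s\in S$ and $\varphi:A_s\to Y$, the invariance of $\mu$ gives
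\begin{equation}\label{weights}
\sum_{f|_{A_s}=\varphi}w(f)=\sum_{fs^{-1}|_{A_s}=\varphi}w(f).
\end{equation}
This is a homogeneous linear system with integer coefficients, so rational points are dense among the solutions that vanish wherever $w$ does. Hence there is a solution $w'$ in non-negative integers with the same support as $w$.

Form a family $(f_v)$ containing $w'(f)$ copies of each $f$. With $Z=Y$ and $\La$ trivial, (\ref{weights}) provides permutations satisfying (\ref{match}). Lemma \ref{l:glue} then gives an $F_0$-invariant map $g:X\to Y$ that agrees on each $1$-ball with a covering, and so is a covering. As $F_0$ is a torsion-free uniform lattice, $X\to X/F_0$ is a regular covering of a finite graph, and $g$ descends to a covering $X/F_0\to Y$.

Conversely, let $X\to\hat{Y}$ be a regular covering of a finite cover of $Y$, with deck group $\La$, and let $p:X\to Y$ be the composite. Take $H=\Aut(X)$. For each non-empty finite $A\subset X$, push the uniform probability measure on $P(A)$ forward to $Y^A$ by $[f]\mapsto pf$. Lemma \ref{l:count} shows that these measures are compatible under restriction, so by Kolmogorov's extension theorem they define a probability measure on $Y^X$. It is supported on the closure of $pH$, which lies in $\mathscr{C}(X,Y)$. It is invariant because precomposition with any $h\in H$ is a bijection $P(hA)\to P(A)$.
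\end{proof}

\end{document}
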